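# The entanglement advantage of negative correlations in disordered quantum walks ends at a time of order $r^{-10/3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum walk whose coin is driven by a binary Markov chain with correlation $C$ and disorder strength $r$. Pires and Duarte Queirós found numerically that, for weak disorder, the spin-lattice entanglement entropy obeys $S_e(-|C|)>S_e(|C|)$. We prove this inequality on the time scale $r^{-2}$ and show that it is transient. For every $0<r<1$ and $|C|<1$, $S_e\to1$ almost surely, and $\sqrt t\,(1-S_e)$ converges in law to an explicit multiple of a $\chi^2$ variable. The constant always favors positive correlation. For weak disorder the mean entropies change order at $t_*\propto r^{-10/3}$, and we obtain the prefactor in closed form.

## I. Introduction

A quantum walk [1] entangles the spin of the walker with its position. For a Hadamard walk started at one site this entanglement saturates below its maximum, whereas a coin that fluctuates in time can raise it further. One may then ask which fluctuations entangle best.

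Pires and Duarte Queirós [2] addressed that question with a coin angle controlled by a two-state Markov chain. In their simulations, compared at $t=500$ steps, weak anticorrelated disorder produced more entanglement than its positively correlated counterpart. They also observed $S_e\to1$ for both signs.

Here we treat the same model analytically. The deficit $1-S_e$ has two parts. The first is the surviving memory of the initial spin, which negative correlation erases faster. The second is a sample-to-sample fluctuation, which decreases as the walker spreads and is smaller for positive correlation. We compute both parts accurately enough to locate the time at which the second one decides the comparison.

## II. Literature review

The disorder-free limit $S_e\to0.872\ldots$ was found in Refs. [3,4]. Its enhancement by temporal disorder was reported in Refs. [5,6] and observed with photons [7]. Vieira, Amorim and Rigolin [6] argued that $S_e\to1$, assuming that successive reduced spin states approach each other. They supported this assumption numerically, finding a $t^{-1/4}$ decay. They also noted that their argument covers neither binary disorder nor real coins with a random angle, and the model of Ref. [2] has both features.

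Later studies of entanglement under correlated noise considered Ornstein–Uhlenbeck noise [8] and fractional Gaussian noise [9]. The simulations of Ref. [8] again associate shorter memory with faster growth of entanglement. We know of no previous derivation of the ordering seen in Ref. [2], of its reversal, or of the limit law of $S_e$.

Spreading is better understood. Ahlbrecht *et al.* [10] and Joye [11] proved diffusion for Markov-controlled coins by perturbing an averaged transfer operator, a method that we borrow. Since entropy is nonlinear in the state, we need that operator for arbitrarily many momenta, with estimates uniform as $r\to0$. The picture of neighboring momenta drifting apart on the Bloch sphere under a common random drive appears in the work of Nandy, Sen and Sen on Ising chains [12].

## III. Model

### A. One-dimensional quantum walk with Markov disorder

The walker starts at $x=0$ with spin $(|U\rangle+i|D\rangle)/\sqrt2$. Step $t$ applies the coin $\cos\theta_t\,\sigma_z+\sin\theta_t\,\sigma_x$ and then moves $U$ to the right and $D$ to the left. The angle is $\theta_t=(1+rz_t)\pi/4$, where $z_0,z_1,\ldots$ is a stationary $\pm1$ Markov chain that keeps its value with probability $(1+C)/2$. We assume $0<r<1$ and $|C|<1$, and put

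$$\varepsilon=\pi r/2,\qquad \tau=\varepsilon^2t .$$

Let $\hat\psi_t(k)=\sum_xe^{ikx}\psi_t(x)$, $q=2k+\pi$, and $n_t(q)=\hat\psi_t^\dagger(-\sigma_x,\sigma_y,\sigma_z)\hat\psi_t$. Write $Y,Z$ for rotations about $e_y,e_z$, and set $J_av=a\times v$ and $J=J_{e_y}$. The unit vector $n_t$ obeys

$$n_t=R(q)e^{\varepsilon z_tJ}n_{t-1},\qquad R(q)=Z(q)Y(\pi/2),\qquad n_0=e_y. \tag{1}$$

Since $n_t(-q)=Y(\pi)n_t(q)$, only the $y$ component survives the trace over positions. Therefore $1-S_e(t)=\Phi(b_t)$, with

$$b_t=\frac1\pi\int_0^\pi n_t^y(q)\,dq,\qquad \Phi(b)=\frac1{\ln2}\sum_{j\ge1}\frac{b^{2j}}{2j(2j-1)}. \tag{2}$$

From now on $q\in[0,\pi]$ and $s=\sin(q/2)$. The axis $u$ and angle $\varphi$ of $R(q)$ satisfy

$$u=\frac{(-s,\cos(q/2),s)}{\sqrt{1+s^2}},\qquad \cos\varphi=-s^2,\qquad \frac{d\varphi}{dq}=\frac{s}{\sqrt{1+s^2}}. \tag{3}$$

For two momenta, a prime denotes evaluation at $q'$, and we set $\delta=|q-q'|$ and $\rho=\max(q,q')$. Thus $|\varphi-\varphi'|\asymp\rho\delta$.

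The symbols $\lesssim$, $\asymp$, $O(\cdot)$ and the generic constant $\kappa>0$ are uniform in $\varepsilon$, $t$ and the momenta. They may depend on $C$, on an upper bound $r_1<1$ for $r$, and on auxiliary parameters fixed along the way.

### B. Averaging over the Markov chain

For momenta $q_1,\ldots,q_m$, define

$$X_t=\mathbb E\bigotimes_in_t(q_i),\qquad P_t=\mathbb E\,z_t\bigotimes_in_t(q_i).$$

Let $\mathcal R=\bigotimes_iR(q_i)$, let $\mathcal J$ be the sum of $J$ over the factors, and put $A=\cosh\varepsilon\mathcal J$ and $B=\sinh\varepsilon\mathcal J$. The conditional mean of $z_{t+1}$ is $Cz_t$, so $V_t=(X_t,P_t)$ evolves by $V_{t+1}=TV_t$, where

$$X_{t+1}=\mathcal R(AX_t+CBP_t),\qquad P_{t+1}=\mathcal R(BX_t+CAP_t). \tag{4}$$

The physical initial value is $(e_y^{\otimes m},0)$, but we use (4) for any real unit vector $V_0$. Tensor norms are Euclidean. Since $T$ is an orthogonal map composed with $\mathrm{diag}(1,C)$,

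$$\|V_t\|^2-\|V_{t+1}\|^2=(1-C^2)\|P_t\|^2 . \tag{5}$$

Equation (4) also gives

$$\|BX_t\|,\ \|X_{t+1}-\mathcal Re^{\varepsilon\mathcal J}X_t\|\le\|P_t\|+\|P_{t+1}\|. \tag{6}$$

Set $p_t=\|P_t\|+\|P_{t+1}\|+\|P_{t+2}\|$ and $\omega_L^2=\sum_{j<L}p_j^2$. By (5), $\omega_L\lesssim1$, and $\|X_j\|^2\ge1-\omega_L^2$ for $j<L$. Iterating (5) over blocks of $L+2$ steps yields a criterion for decay: for $0\le a\le1$,

$$\omega_L^2\gtrsim a\ \text{ for all unit }V_0\quad\Longrightarrow\quad\|T^t\|\lesssim e^{-\kappa at/L}. \tag{7}$$

The same holds within any invariant subspace.

For $m=2$ we regard $X$ as a matrix, so that $\mathcal RX=RXR'^{\mathsf T}$ and $\mathcal JX=[J,X]$. The eigenvalues of $\mathcal J$ are $0,\pm i,\pm2i$, and $A-1=\tanh(\varepsilon\mathcal J/2)B$. Hence

$$X_{t+1}=\mathcal R(X_t+\varepsilon\mathcal J\Xi_t),\qquad \|\Xi_t\|+\varepsilon\|\mathcal JX_t\|\lesssim\|P_t\|+\|P_{t+1}\|. \tag{8}$$

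Finally, let $w$ be a unit vector with $Rw=e^{i\varphi}w$. Define the transverse correlations $h_t^-=w^\dagger X_tw'$ and $h_t^+=w^\dagger X_t\bar w'$. By (8),

$$h^-_{t+1}=e^{i(\varphi-\varphi')}h^-_t+O(\varepsilon\rho p_t),\qquad h^+_{t+1}=e^{i(\varphi+\varphi')}h^+_t+O(\varepsilon p_t). \tag{9}$$

The factor $\rho$ arises because $w^\dagger[J,\Xi]w'$ vanishes at $q=q'=0$, where $w$ is an eigenvector of $J$.

## IV. Results and discussion

### A. Spreading

We begin with the diffusion constant at fixed momentum [10], which is the sum of the velocity autocorrelation function:

$$\sigma^2(q)=2M_z-1,\qquad (M,P)=(1-T)^{-1}(e_z,0),\qquad m=1.$$

The inverse exists for $0<q<\pi$, as noted after Lemma 3.

**Lemma 1.**

$$\sigma^2(q)=\frac{1+C}{1-C}+2\cot^2\!\varepsilon\;\frac{1+C^2+2Cs^2}{1-C^2}. \tag{10}$$

*Proof.* Eliminate $M_y$ and $P_y$ from $(1-T)(M,P)=(e_z,0)$. With $\mu=(\cos q-C)/(1-C\cos q)$, the remaining equations are

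$$\begin{aligned}M_z&=1-M_x\cos\varepsilon-CP_z\sin\varepsilon,& M_x&=-M_z\cos\varepsilon+CP_x\sin\varepsilon,\\ P_z&=-M_z\sin\varepsilon-CP_x\cos\varepsilon,& P_x&=\mu(-M_x\sin\varepsilon+CP_z\cos\varepsilon).\end{aligned}$$

Their solution has

$$M_z=\frac{1}{(1-C)\sin^2\varepsilon}-\frac{C(\cos q-C)}{1-C^2}\cot^2\varepsilon ,$$

which gives (10). ∎

We extend $\sigma$ to $q=0,\pi$ by continuity.

### B. Entanglement

Throughout, $0<c<1$. Define

$$\Gamma_C(q)=\frac{s^2}{1+s^2}\,\frac{1-C^2}{1+C^2+2Cs^2},\qquad F_C(\tau)=\frac1\pi\int_0^\pi\frac{1-s^2}{1+s^2}\,e^{-\tau\Gamma_C(q)}\,dq. \tag{11}$$

**Theorem 1 (negative correlation wins first).** If $r\to0$ and $\varepsilon^2t\to\tau\in(0,\infty)$, then $S_e(t)\to1-\Phi(F_C(\tau))$ in probability and in mean. The limit is strictly larger for $C=-c$ than for $C=c$.

The second factor of $\Gamma_C$ is the power spectrum of the chain at the frequency $\varphi$, as in Redfield's relaxation theory [13]. By (3), all these frequencies lie in $[\pi/2,\pi]$, where anticorrelated noise has more power. This explains the observation of Ref. [2]. The value $F_C(0)=\sqrt2-1$ recovers $S_e=0.872\ldots$

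Let $\mathrm{AGM}$ denote the arithmetic-geometric mean, and put

$$K(C,r)=\frac{1}{2\ln2\,\sqrt{3\pi}\;\mathrm{AGM}\big(\sigma(0),\sigma(\pi)\big)}. \tag{12}$$

**Theorem 2 (positive correlation wins eventually).** Fix $0<r<1$ and $|C|<1$. As $t\to\infty$, $S_e(t)\to1$ almost surely, and

$$\sqrt t\;\mathbb E[1-S_e(t)]\to K,\qquad \sqrt t\,[1-S_e(t)]\to K\chi_1^2\ \text{ in law}.$$

Moreover, $K(-c,r)>K(c,r)$ for all $c$ and $r$.

To locate the reversal, define

$$a_1=\frac{6c(1+c^2)}{\pi(1-c^2)^2},$$

$$a_2=\sqrt{\frac{1-c^2}{6\pi}}\left[\frac1{\mathrm{AGM}(\sqrt{1+c^2},1-c)}-\frac1{\mathrm{AGM}(\sqrt{1+c^2},1+c)}\right],$$

and

$$t_*=\Big(\frac{a_1}{a_2}\Big)^{2/3}\Big(\frac{\pi r}{2}\Big)^{-10/3},\qquad \Lambda=\tau^{-2}+\varepsilon^2\tau^{-1/2}. \tag{13}$$

**Theorem 3 (the reversal time).** If $r\to0$ and $\tau\to\infty$, at any relative speed, then

$$\mathbb E[1-S_e(t)]=\Phi(F_C(\tau))+K(C,r)\,t^{-1/2}+o(\Lambda). \tag{14}$$

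Consequently, given $c$, $\tau_0>0$ and $0<\eta<1$, all sufficiently small $r$ satisfy

$$\begin{aligned}\mathbb ES_e(t;-c)&>\mathbb ES_e(t;c)&&\text{for }\tau_0\varepsilon^{-2}\le t\le(1-\eta)t_*,\\ \mathbb ES_e(t;-c)&<\mathbb ES_e(t;c)&&\text{for all }t\ge(1+\eta)t_*.\end{aligned}$$

For $c=0.8$, formula (13) gives $t_*\approx1.3\times10^4$ at $r=0.1$ and $t_*\approx1.3\times10^5$ at $r=0.05$. These leading-order values lie far beyond $t=500$.

The rest of this section proves the three theorems.

### C. Decorrelation of two momenta

**Lemma 2.** Let the unit vectors $a,a'$ make angles $\gamma,\gamma'\in[0,\pi]$ with $e_y$. Suppose that a real matrix $X$ satisfies $\|[J,X]\|+\|J_aX-XJ_{a'}\|\le\omega$. Then

$$|\sin(\gamma-\gamma')|\,\|X\|\lesssim\omega .$$

If $a,a'$ have the same azimuth about $e_y$, then also $(\sin\gamma+\sin\gamma')\operatorname{dist}(X,\mathbb RI)\lesssim\omega$.

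*Proof.* Rotations about $e_y$ bring both azimuths to that of $e_x$. Up to an error $O(\omega)$, $X$ commutes with $J$, so we may take $X=x_1e_ye_y^{\mathsf T}+x_2(I-e_ye_y^{\mathsf T})+x_3J$. The entries of $J_aX-XJ_{a'}$ show that the following quantities are $O(\omega)$:

$$(\cos\gamma-\cos\gamma')x_2,\quad x_3\sin\gamma,\quad x_3\sin\gamma',\quad x_1\sin\gamma-x_2\sin\gamma',\quad x_1\sin\gamma'-x_2\sin\gamma .$$

Therefore $(\sin\gamma+\sin\gamma')(|x_1-x_2|+|x_3|)$ and $|e^{i\gamma}-e^{i\gamma'}||x_2|$ are $O(\omega)$. Both prefactors are at least $|\sin(\gamma-\gamma')|$. ∎

Write $\Omega=(I/\sqrt3,0)$. When $q=q'$, both $T$ and its transpose fix $\Omega$.

**Lemma 3.** For $m=2$:

(a) $\|T^t\|\lesssim e^{-\kappa\tau\sin^2\delta}$.

(b) If $q=q'$, then $\|T^t|_{\Omega^\perp}\|\lesssim e^{-\kappa\tau\sin^2q}$.

(c) If $\delta\le\pi/2$, then $\|T^t\|\lesssim\exp[-\kappa t\min(\varepsilon^2\rho^2,\delta^2/\varepsilon^2)]$.

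*Proof.* By (8), $\|\mathcal JX_t\|+\|\mathcal J\mathcal RX_t\|\lesssim p_t/\varepsilon$. Apply Lemma 2 with $a=R^{-1}e_y$ and $a'=R'^{-1}e_y$. These have angles $q,q'$ and a common azimuth, so

$$\sin\delta\,\|X_t\|+(\sin q+\sin q')\operatorname{dist}(X_t,\mathbb RI)\lesssim p_t/\varepsilon. \tag{15}$$

Since $p_0\ge\|P_0\|$, criterion (7) with $L=1$ gives (a) and (b).

Part (c) follows from (a) unless $\varepsilon$ and $\delta/\rho$ are both below a small constant. We assume that they are, and that $\delta>0$. We shall use the elementary bound, valid for $L\ge2$,

$$\frac1L\sum_{j<L}\sin^2(jx+y)\ge\frac12\Big(1-\Big|\frac{\sin Lx}{L\sin x}\Big|\Big)\gtrsim\min(1,L^2\sin^2x). \tag{16}$$

*Case $\rho\le2$.* Take $L=\lceil(\varepsilon\rho)^{-2}\rceil$, write $\omega=\omega_L$, and choose phases so that $w^\dagger w'\ge1/2$. Equations (9) and (15) give, for $j<L$,

$$h_j^-=e^{ij(\varphi-\varphi')}h_0^-+O(\omega),\qquad \frac1L\sum_{j<L}\operatorname{dist}(X_j,\mathbb RI)^2\lesssim\omega^2 .$$

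Suppose that $\omega$ is below a small constant. Then some $X_j$ is close to $\pm I/\sqrt3$, so $|h_0^-|\gtrsim1$. Since $|\operatorname{Im}h_j^-|\le\operatorname{dist}(X_j,\mathbb RI)$, inequality (16) yields $\omega^2\gtrsim\min(1,L^2\rho^2\delta^2)$. This bound is trivial for larger $\omega$. Now apply (7).

*Case $\rho>2$.* Here $q,q'\ge1$. Take $L=\lceil\varepsilon^{-2}\rceil$ and $\omega=\omega_L$. By (8), $X_j=\mathcal R^jX_0+O(\omega)$ for $j<L$. Hence $f_j=\mathcal J\mathcal R^jX_0$ satisfies $L^{-1}\sum_{j<L}\|f_j\|^2\lesssim\omega^2$.

The Cayley–Hamilton theorem for the orthogonal $9\times9$ matrix $\mathcal R^n$ gives $\|f_j\|\le2^9\sum_{l=1}^9\|f_{j+ln}\|$. Averaging over $1\le n\le L/20$ shows that $\|f_j\|\lesssim\omega$ for every $j\le L/2$. Lemma 2 with $a=R^{-j}e_y$ and $a'=R'^{-j}e_y$ then gives

$$\omega\gtrsim|\sin(\gamma_j-\gamma_j')|,\qquad \sin(\gamma_j/2)=|Ju|\,|\sin(j\varphi/2)|. \tag{17}$$

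Let $N=\lfloor\min(L/4,1/(2\delta))\rfloor$, which is large. Let $\Sigma=2\pi-\varphi-\varphi'$, which is bounded away from $\pi$. By (16), some $l\in[N/2,N]$ has $|\sin l\Sigma|\gtrsim\min(1,N\Sigma)$. Also $|\sin l\varphi|+|\sin l\varphi'|\le\min(2,N\Sigma)$. Thus

$$\big||\sin l\varphi|-|\sin l\varphi'|\big|=\frac{|\sin l(\varphi-\varphi')|\,|\sin l\Sigma|}{|\sin l\varphi|+|\sin l\varphi'|}\gtrsim N\delta .$$

Since $|Ju|\asymp1$, $|Ju|-|Ju'|=O(\delta)$ and $N$ is large, we obtain $|\gamma_{2l}-\gamma'_{2l}|\gtrsim N\delta$. On the other hand, $R$ and $R'$ differ by a rotation through $\delta$, so $|\gamma_{2l}-\gamma'_{2l}|\le2l\delta\le1$. Equation (17) now gives $\omega\gtrsim\min(1,\delta/\varepsilon^2)$, and (7) completes the proof. ∎

For $q=q'$, the identity $RJ_aR^{\mathsf T}=J_{Ra}$ identifies the action of $T$ on antisymmetric matrices with the $m=1$ operator. Part (b) therefore justifies the inverse used in Lemma 1.

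### D. Decorrelation of many momenta

We treat two regimes together: **(I)** $\varepsilon$ is fixed and $t\to\infty$; **(II)** $\varepsilon\to0$ and $\tau\to\infty$. Put $d=\max_i\min_{j\ne i}|q_i-q_j|$.

**Lemma 4.** In each regime there is a fixed finite set $E$ with the following property. For every $m\ge2$ and compact $Q\subset[0,\pi]\setminus E$,

$$\|T^t\|\lesssim e^{-\kappa\tau d^2}\quad\text{on }Q^m,$$

provided, in regime II, that $\varepsilon$ is small enough.

*Proof.* Let $G_1=Y(2\varepsilon)$ and $G_2(q)=(Re^{\varepsilon J})^{-1}G_1Re^{\varepsilon J}$. Their oriented axes make the angle $q$. They act on tensors with $q=q_i$ in factor $i$, and by (6) each moves $X_0$ by $O(p_0)$. In regime II, replace them by their $\lfloor1/(2\varepsilon)\rfloor$-th powers. In both regimes they then move $X_0$ by $O(p_0/\varepsilon)$, and their common rotation angle tends to some $\beta\in(0,\pi)$.

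For the limiting rotations, the angle $\alpha$ of $G_1G_2$ obeys

$$\cos(\alpha/2)=\cos^2(\beta/2)-\sin^2(\beta/2)\cos q ,$$

so $d\alpha/dq\neq0$ on $(0,\pi)$. A proper closed subgroup of $SO(3)$ either preserves a line or is tetrahedral, octahedral or icosahedral. For $0<q<\pi$, our two rotations preserve no common line. The other three groups allow only finitely many values of $\alpha$. Hence $G_1,G_2$ generate a dense subgroup for all $q$ outside a finite set $E\supset\{0,\pi\}$.

By (7), it suffices to prove $p_0\gtrsim\varepsilon d$. Suppose instead that $p_0/(\varepsilon d)\to0$ along a sequence. After relabeling and passing to a subsequence, $d=\min_{j\ne1}|q_1-q_j|$, $q_i\to q_i^*\in Q$, and $X_0$ tends to a unit tensor $X$. Let $\mathcal G\subset SO(3)^m$ be the stabilizer of $X$. It contains every limit of words of length $O(1/d)$ in $G_1,G_2$. In particular, it projects onto each factor.

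We now use the argument of Goursat's lemma. We claim that for each $j\ne1$, some element of $\mathcal G$ is trivial in factor $j$ and nontrivial in factor 1.

* Suppose that $q_j^*\ne q_1^*$. If the claim failed, the projection of $\mathcal G$ on these two factors would be the graph of an automorphism of $SO(3)$. Such an automorphism is inner, so it preserves the angle between the axes of $G_1,G_2$. This would force $q_j^*=q_1^*$.
* Suppose that $q_j^*=q_1^*$. Then that projection contains the diagonal. Take $(G_1G_2)^n$ with $n=\lfloor x/|q_1-q_j|\rfloor$ and a small fixed $x>0$. Its limits in the two factors differ by a rotation through $x|d\alpha/dq|\ne0$. Dividing by a diagonal element proves the claim.

The first components of the elements trivial in factor $j$ form a normal subgroup, which by simplicity is all of $SO(3)$. Nested commutators over $j=2,\dots,m$ then show that $\mathcal G\supset SO(3)\times1\times\cdots\times1$. That group fixes no nonzero tensor, a contradiction. ∎

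Let $b_t^Q=\pi^{-1}\int_Qn_t^y\,dq$. For even $m$, the tuples with $d\le x$ form at most $m/2$ clusters and have volume $O(x^{m/2})$. Lemma 4 therefore gives $\mathbb E(b_t^Q)^m\lesssim\tau^{-m/4}$. Choosing $Q$ with a sufficiently small complement, we obtain in both regimes

$$\Pr(|b_t|>\eta)=O(\tau^{-n})\qquad\text{for every fixed }\eta>0\text{ and }n. \tag{18}$$

### E. Memory of the initial spin

In this subsection, $q,q'\le\bar q$ for a fixed $\bar q<\pi$, and $\varepsilon$ is small.

For $m=1$ and $\varepsilon=0$, $T=R\oplus CR$. Its eigenvalues $1,e^{\pm i\varphi}$ are simple and uniformly isolated, so they continue analytically in $(q,\varepsilon)$ [14]. Let $\lambda$ be the continuation of 1. Let $(\ell_0,\ell_1)$ be its left eigenvector, normalized by $\ell_0\cdot u=1$.

Conjugation by $P\mapsto-P$ shows that $\lambda,\ell_0$ are even in $\varepsilon$ and that $\ell_1$ is odd. Conjugation by $Y(\pi)$ shows that $\lambda$ is even in $q$. At $q=0$, we have $\lambda=1$ and $(\ell_0,\ell_1)=(e_y,0)$ for all $\varepsilon$.

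Put $v=B^{\mathsf T}R^{\mathsf T}\ell_0+A^{\mathsf T}R^{\mathsf T}\ell_1$. The eigenvalue equations read

$$\lambda\ell_0=A^{\mathsf T}R^{\mathsf T}\ell_0+B^{\mathsf T}R^{\mathsf T}\ell_1,\qquad \lambda\ell_1=Cv .$$

The second gives $v=\varepsilon v_1+O(\varepsilon^3q)$, where $v_1=-(1-CR^{\mathsf T})^{-1}Ju$ is perpendicular to $u$ and of size $O(q)$. Taking the scalar product of the first with $u$ gives

$$\lambda=1-\frac{\varepsilon^2}{2}|Ju|^2\Big(1+2\sum_{j\ge1}C^j\cos j\varphi\Big)+O(\varepsilon^4q^2)=1-\varepsilon^2\Gamma_C+O(\varepsilon^4q^2). \tag{19}$$

Now define $N_t=(\ell_0+z_t\ell_1)\cdot n_t$. By (1),

$$N_{t+1}-\lambda N_t=(z_{t+1}-Cz_t)\,v\cdot n_t ,$$

and the right side is a martingale difference. Consequently,

$$\operatorname{Cov}(N_t,N_t')=(1-C^2)\sum_{j<t}(\lambda\lambda')^{t-1-j}\,v^{\mathsf T}X_jv'+O(\varepsilon^2\rho^2).$$

Up to $O(\varepsilon^4\rho^2)$, the quantity $v^{\mathsf T}X_jv'$ is a combination of $h_j^\pm$ and their conjugates, with coefficients $O(\varepsilon^2\rho^2)$. Sum (9) and use $\sum_{j<t}p_j\lesssim\sqrt t$. The partial sums of $h_j^-$ are then $O((1+\rho\sqrt\tau)/(\rho\delta))$, and those of $h_j^+$ are $O(1+\sqrt\tau)$. The weights $(\lambda\lambda')^{t-1-j}$ are monotone and lie in $[0,1]$, so summation by parts yields

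$$|\operatorname{Cov}(N_t,N_t')|\lesssim\varepsilon^2(1+\rho^2\tau)\,\rho/\delta. \tag{20}$$

We also have

$$n_t^y=u_yN_t+y_\perp\cdot n_t+O(\varepsilon q),\qquad y_\perp=e_y-u_yu=O(q). \tag{21}$$

*Proof of Theorem 1.* Discarding $q>\bar q$ changes $b_t$ by at most $1-\bar q/\pi$. By (19), $\mathbb EN_t\to u_ye^{-\tau\Gamma_C}$. By (20) and bounded convergence, the variance of $\int u_yN_t\,dq$ tends to zero.

The second moment of $\int y_\perp\cdot n_t\,dq$ is an integral of $h_t^\pm$ and their conjugates against fixed bounded functions. For almost every $(q,q')$, the nine eigenvalues of $\mathcal R$ are distinct. Their continuations as eigenvalues of $T$ are analytic and even in $\varepsilon$, and the spectral projections converge as $\varepsilon\to0$. Hence

$$h_t^\pm=e^{it(\varphi\pm\varphi')}f_\pm(q,q',\tau)+o(1),\qquad |f_\pm|\le1 .$$

Since $d\varphi/dq>0$ for $q>0$, the Riemann–Lebesgue lemma shows that this second moment tends to zero.

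Letting $\bar q\to\pi$ gives $b_t\to F_C(\tau)$ in $L^2$, because $u_y^2=(1-s^2)/(1+s^2)$. Finally, $\Gamma_{-c}>\Gamma_c$ for $q>0$, so $0<F_{-c}<F_c$. ∎

At later times the memory survives only near $q=0$. We isolate that region with the cutoff

$$q_0=\tau^{-0.48}.$$

**Lemma 5.** In regime II, $\operatorname{Var}\int_0^{q_0}n_t^y\,dq=o(\Lambda)$.

*Proof.* We treat the three terms of (21) separately. The last contributes $O(\varepsilon^2q_0^4)$.

The covariance of the first term is bounded, so we may raise the right side of (20) to the power $3/4$. Integration then gives $O(\varepsilon^{3/2}(q_0^2\tau)^{3/4}q_0^2)=O(\varepsilon^{3/2}\tau^{-0.93})$.

For the second term, replace $V_0$ by $U=(uu'^{\mathsf T},0)$. This changes $h_t^\pm$ by $O(\rho)$. Since $\|(T-1)U\|\lesssim\varepsilon\rho$ and $T$ is a contraction, successive terms of the new trajectory differ by $O(\varepsilon\rho)$. Comparison with (9) shows that its transverse correlations are $O(\varepsilon/\delta)$. The physical trajectory therefore has

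$$|h_t^\pm|\lesssim\rho+\min(1,\varepsilon/\delta)\le\rho+(\varepsilon/\delta)^{1/2}.$$

So the second term contributes $O(q_0^5+\varepsilon^{1/2}q_0^{7/2})=O(\tau^{-2.4}+\varepsilon^{1/2}\tau^{-1.68})$.

Weighted geometric means give $\Lambda\ge\varepsilon^{3/2}\tau^{-7/8}$ and $\Lambda\ge\varepsilon^{1/2}\tau^{-13/8}$. All contributions are thus $o(\Lambda)$. ∎

### F. Fluctuations

**Lemma 6.** Fix $0<q<\pi$ and $\xi\in\mathbb R$, and let $q'=q+\xi\varepsilon/\sqrt t$. In both regimes,

$$\mathbb E\,n_t^y(q)n_t^y(q')=\tfrac13e^{-\xi^2\varepsilon^2\sigma^2(q)/3}+o(1).$$

*Proof.* Put $\zeta=q'-q=\xi\varepsilon^2/\sqrt\tau$. Then $T=e^{\zeta H}T_0$, where $T_0$ is the operator at equal momenta and $H$ is right multiplication by $J_{e_z}^{\mathsf T}$. The operator $H$ is antisymmetric. By Lemma 3(b), $(1-T_0)^{-1}$ has norm $O(\varepsilon^{-2})$ on $\Omega^\perp$.

Define $W_1=(1-T_0)^{-1}H\Omega$. The matrix in $H\Omega$ is antisymmetric and $\|H\Omega\|^2=2/3$, so $\langle H\Omega,W_1\rangle=2M_z/3$. It follows that

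$$\langle\Omega,HT_0W_1+\tfrac12H^2\Omega\rangle=-\tfrac23M_z+\tfrac13=-\tfrac13\sigma^2 .$$

We may therefore solve

$$(1-T_0)W_2=HT_0W_1+\tfrac12H^2\Omega+\tfrac13\sigma^2\Omega,\qquad \|W_2\|\lesssim\varepsilon^{-4}.$$

The vector $W=\Omega+\zeta W_1+\zeta^2W_2$ satisfies $TW=(1-\zeta^2\sigma^2/3)W+O(|\zeta|^3\varepsilon^{-4})$. Since $T$ is a contraction,

$$T^t\Omega=(1-\zeta^2\sigma^2/3)^t\,\Omega+O(\tau^{-1/2}).$$

For a unit vector $V\perp\Omega$, take $j=\lfloor\tau^{1/4}\varepsilon^{-2}\rfloor$. Then $\|T^tV\|\le\|T^jV\|\lesssim e^{-\kappa\varepsilon^2j}+j|\zeta|\to0$. The lemma follows because $(e_ye_y^{\mathsf T},0)$ has overlap $1/\sqrt3$ with $\Omega$. ∎

Split $b_t=b_t^<+b_t^>$ at $q_0$. For $q,q'\in[q_0,\pi]$, use Lemma 3(c) if $\delta\le\pi/2$ and Lemma 3(a) otherwise. This gives

$$\|X_t\|\lesssim e^{-\kappa\tau^{0.04}}+e^{-\kappa t\delta^2/\varepsilon^2}. \tag{22}$$

Because $n_t(\pi)=(-1)^te_y$ is deterministic, setting $q'=\pi$ yields

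$$|\mathbb E\,n_t(q)|\lesssim e^{-\kappa\tau^{0.04}}+e^{-\kappa t(\pi-q)^2/\varepsilon^2}\qquad(q\ge q_0). \tag{23}$$

In particular, $(\mathbb Eb_t^>)^2=o(\Lambda)$.

The first term of (22) contributes $o(\tau^{-2})$ to $\mathbb E(b_t^>)^2$. The second dominates the integral over $\xi$ in Lemma 6. Since $\varepsilon\sigma\asymp1$, we obtain

$$\mathbb E(b_t^>)^2=\frac1{\sqrt{3\pi t}}\int_0^\pi\frac{dq}{\pi\sigma(q)}+o(\Lambda)=\frac{2\ln2\;K}{\sqrt t}+o(\Lambda). \tag{24}$$

The last step is Gauss's integral for the AGM, applied to $\sigma^2=\sigma(0)^2\cos^2(q/2)+\sigma(\pi)^2\sin^2(q/2)$.

The variance of $b_t^<$ is $o(\Lambda)$. This follows from Lemma 5 in regime II and from $|b_t^<|\le q_0$ in regime I. By the Cauchy–Schwarz inequality, the right side of (24) is therefore also $\operatorname{Var}b_t$.

Expand $\Phi$ to second order about $\mathbb Eb_t$, which tends to zero. On $[-\eta,\eta]$ we have $\Phi''=1/\ln2+O(\eta^2)$. By (18), the event $|b_t|>\eta$ contributes $O(\tau^{-3})$ to the remainder. Letting $\eta\to0$ gives, in both regimes,

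$$\mathbb E[1-S_e(t)]=\Phi(\mathbb Eb_t)+K/\sqrt t+o(\Lambda). \tag{25}$$

*Proof of Theorem 2.* Almost sure convergence follows from (18) and the Borel–Cantelli lemma. By (23), $(\mathbb Eb_t)^2=O(q_0^2)=o(t^{-1/2})$, so (25) gives the mean. By (10), $\sigma(q)$ is strictly larger for $C=c$ than for $C=-c$. Hence $K(-c,r)>K(c,r)$.

For the limit law, let $Q$ be a finite union of closed intervals avoiding $E$, and consider $\mathbb E(b_t^Q)^m$. Join two momenta when their distance is at most $x=t^{-1/2}\ln t$. Tuples with an isolated momentum are negligible by Lemma 4, or by (23) if $m=1$. The remaining tuples that contain a cluster of size at least three have volume $O(x^{(m+1)/2})=o(t^{-m/4})$. Only pairings survive, and in particular the odd moments of $t^{1/4}b_t^Q$ vanish in the limit.

For $m=2l$, write the pairs as $(q_i,q_i+\xi_i\varepsilon/\sqrt t)$. Lemma 4 supplies the integrable majorant $e^{-\kappa\max_i\xi_i^2}$, up to a constant. Fix distinct $q_1,\dots,q_l\in Q$. The Goursat argument shows that $G_1,G_2$ generate a dense subgroup of $SO(3)^l$.

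At zero separations, (5) and (6) imply that an eigenvector of $T$ with unimodular eigenvalue has $P=0$ and is fixed by $G_1,G_2$. It is therefore proportional to $\Omega_l=((I/\sqrt3)^{\otimes l},0)$. Thus $T$ has spectral radius below 1 on $\Omega_l^\perp$.

The proof of Lemma 6 now applies, with $\zeta H$ replaced by $\sum_i\zeta_iH_i$. The vectors $H_i\Omega_l$ lie in mutually orthogonal invariant subspaces, namely those antisymmetric in pair $i$ and equal to the identity in the other pairs. No cross terms occur, and the integrand tends to $\prod_i\frac13e^{-\xi_i^2\varepsilon^2\sigma^2(q_i)/3}$.

Summing over the $(m-1)!!$ pairings shows that $t^{1/4}b_t^Q$ converges to a centered Gaussian. Its variance is $(3\pi)^{-1/2}\int_Qdq/(\pi\sigma)$. By Lemma 3(a), $\sqrt t\,\mathbb E(b_t-b_t^Q)^2\lesssim\pi-|Q|$, with a constant independent of $Q$. Letting $|Q|\to\pi$, we conclude that $t^{1/4}b_t$ is asymptotically Gaussian with variance $2K\ln2$. Equation (2) gives the $\chi^2$ law. ∎

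### G. The reversal

*Proof of Theorem 3.* We first refine the estimate of the mean in regime II.

For $q\le\pi/2$, consider a unit eigenvector $(X,P)$ of the $m=1$ operator with eigenvalue near $e^{\pm i\varphi}$. Then $X$ is close to a unit vector in the direction of $w$ or $\bar w$, and $|Jw|^2=(1+u_y^2)/2\ge1/2$. Equation (6) forces $\|P\|\gtrsim\varepsilon$, so by (5) the eigenvalue has modulus at most $1-\kappa\varepsilon^2$. The spectrum continuing that of $CR$ stays uniformly inside the unit disk. Therefore

$$\mathbb En_t^y=\big(u_y^2+O(\varepsilon^2)\big)\lambda^t+O(e^{-\kappa\tau})=u_y^2e^{-\tau\Gamma_C}+O\big(\varepsilon^2e^{-\kappa\tau q^2}+e^{-\kappa\tau}\big),$$

where we used (19) and $\Gamma_C\asymp q^2$. For $q>\pi/2$ we use (23). Integration gives

$$\mathbb Eb_t=F_C(\tau)+O\big(\varepsilon^2\tau^{-1/2}+e^{-\kappa\tau^{0.04}}\big).$$

As $\Phi'(0)=0$ and $F_C\to0$, equation (25) implies (14).

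Next, write

$$F_C(\tau)=\frac2\pi\int_0^1\frac{\sqrt{1-s^2}}{1+s^2}e^{-\tau\Gamma_C}ds,\qquad x=\frac{1-C^2}{1+C^2}\,\tau,\qquad \nu=\frac{2C}{1+C^2}.$$

The weight is $1-\frac32s^2+O(s^4)$, and $\tau\Gamma_C=xs^2[1-(1+\nu)s^2+O(s^4)]$. Laplace's method gives

$$F_C(\tau)=\frac1{\sqrt{\pi x}}\Big(1+\frac{3\nu}{4x}+O(\tau^{-2})\Big).$$

The leading term is even in $C$ and cancels in the comparison. Thus $F_c^2-F_{-c}^2=a_1\tau^{-2}+O(\tau^{-3})$, while the higher powers in (2) contribute $O(\tau^{-3})$ to the difference.

Also, by (10) and (12), as $\varepsilon\to0$,

$$\frac{2\ln2\;K(C,r)}{\varepsilon}\to\sqrt{\frac{1-C^2}{6\pi}}\;\frac1{\mathrm{AGM}(\sqrt{1+C^2},1+C)} .$$

Subtracting (14) for the two signs of $C$ gives

$$\mathbb ES_e(t;-c)-\mathbb ES_e(t;c)=\frac{a_1\tau^{-2}-a_2\varepsilon^2\tau^{-1/2}}{2\ln2}+o(\Lambda). \tag{26}$$

The numerator vanishes at $t=t_*$. It is at least $\kappa\Lambda$ for $t\le(1-\eta)t_*$ and at most $-\kappa\Lambda$ for $t\ge(1+\eta)t_*$.

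Suppose that one of the stated inequalities failed along a sequence $r\to0$. Along a subsequence, $\tau$ would tend either to a finite limit of at least $\tau_0$ or to infinity. The first case contradicts Theorem 1, and the second contradicts (26). ∎

## V. Final remarks

We have established three facts about the walk of Ref. [2]: (i) negative correlation produces more entanglement on the time scale $r^{-2}$, according to the explicit curve (11); (ii) for every $0<r<1$, maximal entanglement is approached almost surely, with a deficit asymptotically distributed as $K\chi_1^2/\sqrt t$ that favors positive correlation; (iii) for weak disorder, the order of the mean entropies changes at $(1+o(1))t_*$.

Both orderings come from the noise spectrum, which multiplies the relaxation rate (11) and divides the dominant term of the diffusion constant (10). The noise that erases the initial spin faster also makes the walker spread more slowly.

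Our results do not determine the ordering for $t\ll r^{-2}$, or the number of sign changes inside the window around $t_*$. They also give no explicit value for how small $r$ must be in Theorem 3. The restriction $r<1$ in Theorem 2 is necessary: at $r=1$ the coins are $\sigma_x$ and $\sigma_z$, and $S_e$ takes only the values 0 and 1.

For photonic realizations with binary coin sequences [7], equation (2) shows that a single polarization measurement, summed over positions, determines $S_e$. With weak disorder, the better sign of the correlation depends on whether the walk is stopped before or after $t_*$.
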